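\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Elastic and Inelastic Collisions of Peakon Wave Fronts\\ of the EPDiff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every positive $N$-peakon solution of the Camassa-Holm (CH) equation is shown to continue to an exact solution of the two-dimensional EPDiff equation, in which $N$ peakon wave fronts overtake one another at small oblique angles. The momentum is supported on $N$ curves that never touch, and no radiation is emitted. A collision law valid at all angles is derived for steadily moving solutions. It implies that two fronts collide exactly elastically. The scattering map is computed to second order in the angle from a single function of the peakon scattering data, which is evaluated in closed form for two fronts. For three or more fronts the collision is proved to be generically inelastic. As a consequence, none of the higher CH integrals survives in two dimensions as an additive collision invariant.
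\end{abstract}

\tableofcontents

\section{Wave-front background for the EPDiff equation}\label{intro-sec}

With its length scale set to one, the EPDiff equation for the $H^1$ norm is
\begin{equation}\label{epdiff}
\partial_t\bm+\bu\cdot\nabla\bm+\nabla\bu^T\cdot\bm+\bm\,{\rm div}\,\bu=0,
\qquad \bm=\bu-\Delta\bu .
\end{equation}
On the line it is the dispersionless CH equation \cite{CH}. Its $N$-peakon solutions are $u=\sum_a p_a\,g(x-q_a)$ with $g(x)=e^{-|x|}$, where
\begin{equation}\label{peakon}
\dot q_a=\frac{\partial H}{\partial p_a},\qquad
\dot p_a=-\frac{\partial H}{\partial q_a},\qquad
H=\frac12\sum_{a,b=1}^Np_ap_b\,g(q_a-q_b).
\end{equation}
Let $N\ge2$, $q_1<\dots<q_N$ and all $p_a>0$. The peakons then emerge from their collision with the same speeds $0<c_1<\dots<c_N$ with which they entered it. Their asymptotes are $c_at+x_a^\pm$ as $t\to\pm\infty$, and the phase shifts $\Lambda_a=x_a^+-x_a^-$ depend only on $c$. We call $(c,x^+)$ the \emph{scattering data}.

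Holm and Ivanov \cite{HI} describe how peakons generalize in higher dimensions to wave fronts, whose momentum is supported on embedded subspaces and is given by the momentum map of Holm and Marsden \cite{HM}. They report the numerical evidence that these fronts collide elastically and reconnect in oblique overtaking collisions, and they regard integrability in higher dimensions as unlikely. The simulations are those of Holm and Staley \cite{HS}; see also \cite{CDM}.

To our knowledge, the interacting fronts found analytically so far are those that symmetry reduces to ordinary differential equations, namely parallel planes and concentric circles \cite{HPS}. Tilted and crossing peakons have recently been discussed for the CH-KP equation \cite{CFS}, which is a different model. We know of no earlier existence proof for an oblique collision of EPDiff fronts, and no proof of elasticity or inelasticity for one. These are the subjects of the present paper.

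\paragraph{Steady collisions.}
When two straight fronts cross, their crossing point moves with constant velocity. Take this velocity to be $(0,1/\ep)$ in the $(x,y)$ plane, and look for solutions that depend only on $x$ and
\[
\tau=t-\ep y .
\]
The planar peakon front of this type with crest $x=c\tau+x_0$, $c>0$, is
\begin{equation}\label{planar}
\bu=A\,\bnu\,e^{-\cos\theta\,|x-c\tau-x_0|},\qquad
\bnu=(\cos\theta,\sin\theta),\quad \tan\theta=\ep c,\quad A=\frac{\sin\theta}{\ep}.
\end{equation}
A \emph{steady collision} is a weak solution $\bu(x,\tau)$ of (\ref{epdiff}) with the following two properties. It lies in $H^1\cap W^{1,1}$ on every strip $T<\tau<T+1$. As $T\to-\infty$ and as $T\to+\infty$, its distance in that norm from a finite sum of fronts (\ref{planar}) with distinct speeds tends to zero. These are the \emph{incoming} and \emph{outgoing} fronts. The collision is \emph{elastic} if the two sets of speeds agree, so that the amplitudes and directions agree as well.

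\paragraph{Main results.}
From now on a dot denotes $d/d\tau$, and $\tau$ is also the time variable in (\ref{peakon}).

\begin{theorem}[Existence]\label{exist-thm}
Let $(q^0,p^0)$ be a positive $N$-peakon solution. There are $\ep_0,\delta,C>0$ such that for $0<\ep<\ep_0$ the EPDiff equation has a steady collision with momentum
\begin{equation}\label{ansatz}
\bm=2\sum_{a=1}^Np_a(\tau)\,\big(1,\ep\dot q_a(\tau)\big)\,\delta\big(x-q_a(\tau)\big),
\qquad q_a\in C^2,\quad p_a\in C^1 .
\end{equation}
It has $N$ incoming fronts, with crests $x=c_a\tau+x_a^-$, and $N$ outgoing fronts. For all $\tau$,
\[
|\dot q-\dot q^0|+|p-p^0|\le C\ep^2,\qquad q_{a+1}-q_a\ge\delta(1+|\tau|).
\]
It is the only solution of the form (\ref{ansatz}) with these incoming fronts near $(q^0,p^0)$ in the norm (\ref{norms}). The constants are uniform on compact sets of scattering data.
\end{theorem}

\begin{theorem}[Collision law]\label{law-thm}
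For any $\ep>0$ and any steady collision,
\begin{equation}\label{law}
\sum_{\rm in}F(\theta)=\sum_{\rm out}F(\theta),\qquad
F(\theta)=(F_1,F_2)=\big(2\sin\theta-\sin^3\theta,\ \sin^2\theta\cos\theta\big).
\end{equation}
If at most two fronts enter, at most two leave, and all their angles are at most $\theta_*=\arcsin\sqrt{2/3}$, then the collision is elastic.
\end{theorem}

The next two results involve a real-analytic function $W(c,x^+)$, defined in (\ref{W}) as an integral along the $N$-peakon solution.

\begin{theorem}[Scattering map]\label{scat-thm}
The outgoing crests in Theorem \ref{exist-thm} are $x=\tilde c_a\tau+\tilde x_a$, where
\begin{equation}\label{scat}
\tilde c_a=c_a-\ep^2\frac{\partial W}{\partial x_a^+}+O(\ep^3),\qquad
\tilde x_a=x_a^++\ep^2\Big(\frac{\partial W}{\partial c_a}-\sum_bc_b^3\frac{\partial\Lambda_b}{\partial c_a}\Big)+O(\ep^3).
\end{equation}
For $N=2$ one has $\tilde c=c$ exactly, and $W$ is given by (\ref{W2}).
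\end{theorem}

\begin{theorem}[Inelasticity]\label{inel-thm}
For each $N\ge3$, the set $Z$ of scattering data at which $\partial W/\partial x^+=0$ is closed, nowhere dense and of measure zero. For data outside $Z$, the collision in Theorem \ref{exist-thm} is inelastic for all sufficiently small $\ep>0$.
\end{theorem}

Adding zero components to $\bu$ gives the same solutions in every dimension $n\ge2$.

\paragraph{Origins of the methods.}
Treating a space coordinate as time in a steady problem goes back to Kirchg\"assner \cite{Ki}, and steady oblique interactions of shallow water solitons were studied by Miles \cite{Mi}. The function $W$ is a Poincar\'e-Melnikov potential. Such potentials are known to generate scattering maps to first order in finite dimensions \cite{DLS}. Energy exchange in collisions of three solitons is familiar from perturbation theory and simulations of other near-integrable equations \cite{KM,DKK}. Our proof that $W$ depends on the phases uses a resonant exponential, in the spirit of Kozlov and Treshchev \cite{KT}.

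\subsection*{Plan of the paper}
Section \ref{ansatz-sec} derives the equations for steadily moving fronts. Section \ref{law-sec} proves the collision law. Section \ref{peakon-sec} recalls the explicit $N$-peakon solution and introduces $W$. Section \ref{exist-sec} continues the peakons to two dimensions. Section \ref{scat-sec} computes the scattering map and treats two fronts explicitly. Section \ref{inel-sec} proves inelasticity for three or more fronts. Section \ref{open-sec} states what remains open.

\section{Steady wave fronts: the singular solution ansatz}\label{ansatz-sec}

\paragraph{Weak solutions.}
As in \cite{ChLi}, a weak solution is one that satisfies the conservation form of (\ref{epdiff}) in the sense of distributions:
\begin{equation}\label{weak}
\partial_tm_i+\partial_j\mathsf T_{ij}=0,\qquad
\mathsf T_{ij}=m_iu_j+\tfrac12\delta_{ij}\big(|\bu|^2+|\nabla\bu|^2\big)-\partial_i\bu\cdot\partial_j\bu .
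\end{equation}
Here $m_iu_j$ means $u_iu_j+\nabla u_i\cdot\nabla u_j-{\rm div}(u_j\nabla u_i)$.

Let $G(x,y)=\pi^{-1}K_0(\sqrt{x^2+y^2})$, so that $(1-\Delta)G=2\delta$. The Fourier transform of $G$ in its second variable is $(1+k^2)^{-1/2}e^{-|x|\sqrt{1+k^2}}$. Expanding at $k=0$ gives
\begin{equation}\label{moments}
\int G(x,r)\,dr=g(x),\qquad \int r^2G(x,r)\,dr=\Gamma(x):=(1+|x|)e^{-|x|}=(g*g)(x).
\end{equation}
Write $v_a=\dot q_a$, $\bn_a=(1,\ep v_a)$ and $\hat f=f(\tau+\ep r)$. The velocity belonging to (\ref{ansatz}) is
\[
\bu(x,\tau)=\sum_b\int G(x-\hat q_b,r)\,\hat p_b\,\hat\bn_b\,dr .
\]
Suppose that the curves are disjoint and that $v,\dot v,p,\dot p$ are bounded and continuous. Each term is then a single-layer potential, and we use its classical properties \cite{Kr}. It is continuous, and its gradient extends continuously to each side of the curve. The jump of the gradient is normal and is determined by the density. The mean of the two limits, written $\{\cdot\}$, is the principal-value integral. The $b$-th term and its gradient are bounded by $Ce^{-|x-q_b(\tau)|/C}$.

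\paragraph{Equations for the fronts.}
On one curve, write $\bm=\boldsymbol\mu\,ds$ with unit normal $\bnu$, so that the jump of $\nabla u_k$ is $-\mu_k\bnu$. The last two terms of $\mathsf T$ are divergence free away from the curves. The jump of their normal component is
\[
-\nu_i\mu_k\{\partial_\nu u_k\}+\mu_k\{\partial_iu_k\}+\nu_i\mu_k\{\partial_\nu u_k\}=\mu_k\{\partial_iu_k\}.
\]
Let $\bU$ be the value of $\bu$ on the curve, and put $\bP=2p\bn=2p(1,-q_y)$. Then (\ref{weak}) becomes
\[
\big(\bP_t+(U_2\bP)_y+\{\nabla\bu^T\}\cdot\bP\big)\,\delta(x-q)+\bP\,(\bn\cdot\bU-q_t)\,\delta'(x-q)=0 .
\]
The scalar product of the coefficient of $\delta$ with the tangent $(q_y,1)$ is $2p\,\partial_y(\bn\cdot\bU-q_t)$. So it suffices to impose $q_t=\bn\cdot\bU$ and the vanishing of the first component of that coefficient. Since $\partial_t=\partial_\tau$ and $\partial_y=-\ep\partial_\tau$, these two conditions are $\Phi_a=\Psi_a=0$, where
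\begin{align}
\Phi_a&=v_a-\sum_b\int(1+\ep^2v_a\hat v_b)\,\hat p_b\,G(q_a-\hat q_b,r)\,dr,\label{Phi}\\
\Psi_a&=\dot p_a-\ep^2\frac{d}{d\tau}\Big(p_a\sum_b\int\hat v_b\hat p_b\,G(q_a-\hat q_b,r)\,dr\Big)\nonumber\\
&\qquad+p_a\sum_b{\rm p.v.}\!\int(1+\ep^2v_a\hat v_b)\,\hat p_b\,G_x(q_a-\hat q_b,r)\,dr .\label{Psi}
\end{align}
We write $\F_\ep(q,p)=(\Phi,\Psi)$. By (\ref{moments}), $\F_0=0$ is the peakon system (\ref{peakon}).

\section{The collision law at arbitrary angles}\label{law-sec}

\begin{proof}[Proof of Theorem \ref{law-thm}]
For a steady solution, (\ref{weak}) reads
\[
\partial_\tau(m_i-\ep\mathsf T_{i2})+\partial_x\mathsf T_{i1}=0 .
\]
Test this against a function of $\tau$ times a cutoff in $x$, and remove the cutoff using $\bu\in H^1\cap W^{1,1}$ on strips. It follows that
\[
I_i=\big\langle m_i-\ep\mathsf T_{i2},\,\psi(\tau-T)\big\rangle,\qquad \psi\in C_c^\infty(0,1),\quad\int\psi=1,
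\]
is independent of $T$. The pairing is over $(x,\tau)$.

The quantity $I_i$ is the sum of a bounded linear form on $W^{1,1}$ and a bounded quadratic form on $H^1$ of the strip. Fronts with distinct speeds separate as $T\to\pm\infty$. Hence $I$ equals the sum of its values on the incoming fronts, and also the sum of its values on the outgoing fronts.

For the front (\ref{planar}), with $s=\cos\theta\,(x-c\tau-x_0)$,
\[
\bm=2A\bnu\,\delta(s),\qquad
\mathsf T=2A^2\,\bnu\otimes\bnu\,\delta(s)+A^2e^{-2|s|}({\rm Id}-\bnu\otimes\bnu).
\]
Using $dx=ds/\cos\theta$ and $\ep A=\sin\theta$, we find
\[
I=\frac{A}{\cos\theta}\Big((2-\sin^2\theta)\,\bnu-(0,\sin\theta)\Big)=\frac{F(\theta)}{\ep}.
\]
This proves (\ref{law}).

Next, $F(0)=0$ and $F'(\theta)=(2-3\sin^2\theta)(\cos\theta,\sin\theta)$. On $[0,\theta_*]$, therefore, $F_1$ is strictly increasing and $F_2$ is a strictly convex function of $F_1$. Two chords of a strictly convex graph that have the same midpoint coincide. Counting a missing front as $\theta=0$, we conclude that the incoming and outgoing angles agree.
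\end{proof}

No assumption was made about the interior of the collision. The law thus holds whether or not the fronts touch or reconnect there.

\section{Peakon dynamics and the Melnikov potential}\label{peakon-sec}

\paragraph{The $N$-peakon solution.}
We use the solution of Beals, Sattinger and Szmigielski \cite{BSS}, normalized as in \cite{LS}. Put $\lambda_k=1/c_k$, $R_k=e^{c_k\tau+\phi_k}$, $D_0^{(m)}=1$ and
\[
D_n^{(m)}=\sum_{|I|=n}\ \prod_{i<j\in I}(\lambda_i-\lambda_j)^2\prod_{i\in I}\lambda_i^mR_i ,
\]
where $I$ runs over subsets of $\{1,\dots,N\}$. The positive solutions of (\ref{peakon}) are exactly
\begin{equation}\label{bss}
e^{q_{N+1-n}}=\frac{D_n^{(0)}}{D_{n-1}^{(2)}},\qquad
p_{N+1-n}=\frac{D_n^{(0)}D_{n-1}^{(2)}}{D_n^{(1)}D_{n-1}^{(1)}},\qquad \phi\in\R^N,
\end{equation}
and they satisfy $q_1<\dots<q_N$ for all $\tau$. The asymptotes are approached exponentially fast, and
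\[
x_a^\pm=\phi_a+2\sum_{\pm(b-a)>0}\log|1-c_b/c_a| .
\]
In particular $\partial/\partial x_a^+=\partial/\partial\phi_a$ at fixed $c$.

\paragraph{The potential.}
Define a function of $(q,p,\dot q,\dot p)$ by
\begin{equation}\label{K}
\K=\frac12\sum_{a,b}p_ap_bv_av_b\,g(q_a-q_b)-\frac14\int\Big(\partial_\tau\sum_ap_a\,g(x-q_a)\Big)^2dx .
\end{equation}
Along an $N$-peakon solution, set
\begin{equation}\label{W}
\kappa=\K-\frac14\sum_ac_a^4,\qquad W=\int_{-\infty}^\infty\kappa\,d\tau .
\end{equation}
The $x$-integral in (\ref{K}) equals
\[
\sum_{a,b}\partial_\tau\partial_s\big[p_a(\tau)p_b(s)\,\Gamma(q_a(\tau)-q_b(s))\big]_{s=\tau}.
\]
Put $\alpha_a=p_av_a+\dot p_a$ and $\beta_a=p_av_a-\dot p_a$. Using $\Gamma'=-xg$ and $\Gamma''=\Gamma-2g$, we obtain
\begin{equation}\label{Kexp}
\K=\frac14\sum_{a,b}\alpha_a\beta_b\,g(q_a-q_b)+\frac12\sum_{k=1}^{N-1}(q_{k+1}-q_k)M_k,\qquad
M_k=\sum_{a\le k<b}\alpha_a\beta_b\,e^{q_a-q_b}.
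\end{equation}

\begin{lemma}\label{kappa-lem}
For any ordering $(i_1,\dots,i_N)$ of the indices, let $X_k=R_{i_k}/R_{i_{k+1}}$. Then
\begin{equation}\label{kappa}
\kappa=\kappa_0(X)-\frac12\sum_{k=1}^{N-1}M_k(X)\log X_k ,
\end{equation}
where $\kappa_0$ and $M_k$ are analytic in $(c,X)$ up to the boundary of the orthant $X\ge0$. Moreover $\kappa_0(0)=0$, and $M_k$ is divisible by $X_k$. Consequently
\begin{equation}\label{kappabound}
|\kappa|\le C(c)\sum_{i<j}e^{-|\log R_i-\log R_j|/2},
\end{equation}
and $W$ is a real-analytic function of the scattering data.
\end{lemma}

\begin{proof}
The quotient $D_n^{(m)}/(R_{i_N}\cdots R_{i_{N-n+1}})$ is a polynomial in $X$ with nonnegative coefficients and positive constant term. By (\ref{bss}), $p_a$ and $e^{q_a}/R_{i_a}$ are therefore positive and analytic on the closed orthant, and $p_a=c_{i_a}$ at $X=0$. In particular $e^{q_k-q_{k+1}}$ is $X_k$ times a positive analytic function. By (\ref{peakon}), $\alpha_a$ and $\beta_a$ are polynomials in these quantities, and both equal $p_a^2$ at $X=0$. Now (\ref{kappa}) follows from (\ref{Kexp}).

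To obtain (\ref{kappabound}), choose at each $\tau$ the ordering for which all $X_k\le1$. For large $|\tau|$ this ordering is fixed, and $X$ is exponentially small, uniformly for complex data near a given real point. This gives the analyticity of $W$.
\end{proof}

\section{Continuation of the peakons to two dimensions}\label{exist-sec}

\paragraph{Function spaces.}
Fix $z^0=(q^0,p^0)$. Choose $\delta\in(0,1]$ with $q^0_{a+1}-q^0_a\ge2\delta(1+|\tau|)$, and put $\eta=\delta/4$. By (\ref{peakon}), all derivatives of $\dot q^0$ and $p^0$ of positive order are $O(e^{-2\delta|\tau|})$. For continuous functions let
\[
\|f\|=\sup e^{\eta|\tau|}|f|,\qquad
|f|_*=\sup|f|+\max_\pm\sup_{\pm\tau\ge0}e^{\eta|\tau|}|f-f(\pm\infty)| .
\]
Then $|f|_*\le2\|f\|$ and $|f|_*\le C(\sup|f|+\|\dot f\|)$. For $0<\ep\le1$, define Banach spaces $\X\subset C^2\times C^1$ and $\Y\subset C^1\times C^0$ by
\begin{equation}\label{norms}
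\begin{split}
\|(q,p)\|_\X&=|q(0)|+|\dot q|_*+\ep\|\ddot q\|+\sup|p|+\|\dot p\|,\\
\|(f,h)\|_\Y&=|f|_*+\ep\|\dot f\|+\|h\| .
\end{split}
\end{equation}
The factors $\ep$ are needed because the self-interaction of a front is not a small perturbation at high frequencies.

The slopes and intercepts of the asymptotes of $q$ are linear functionals on $\X$, bounded uniformly in $\ep$. Let $\X_0$ be the subspace on which they vanish at $\tau=-\infty$. Let $\mathcal B$ be the ball of radius $\delta/2$ about $z^0$ in $\X$. On $\mathcal B$ we have $q_{a+1}-q_a\ge\delta(1+|\tau|)$. Below, $\ep$ is so small that $\ep|v|\le\frac12$ on $\mathcal B$, and all constants are independent of $\ep$.

\paragraph{The expansion in the angle.}

\begin{lemma}\label{pert-lem}
The maps $\F_\ep$ and $\F_0$ take $\mathcal B$ into $\Y$. The second derivative of $\F_0$ is bounded, and $\F_\ep-\F_0$ has Lipschitz constant at most $C\ep$. Moreover, in $\Y$,
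\begin{equation}\label{residual}
\F_\ep(z^0)=\ep^2\mathcal E+O(\ep^3),\qquad
\mathcal E=\Big(-\frac{\delta\K}{\delta p},\ \frac{\delta\K}{\delta q}\Big),
\end{equation}
where the variational derivatives of $\int\K\,d\tau$ are evaluated at $z^0$.
\end{lemma}

\begin{proof}
The nonlinear terms of $\F_0$ are products of the $p_a$ with $e^{-|q_a-q_b|}$, $a\ne b$. Variations of $q$ grow at most linearly in $\tau$, so the claims about $\F_0$ follow. In Steps 1 and 2, saying that a quantity is $O(\mu)$ in some norm means that both its size and its Lipschitz constant with respect to $z\in\mathcal B$ are at most $C\mu$.

\emph{Step 1: the terms with $b\neq a$.}
For $0\le s\le\ep$, the point $(q_a(\tau)-q_b(\tau+sr),\,r)$ is at distance at least $\delta(1+|\tau|)/2+|r|/4$ from the origin. Each derivative of $G$ at this point is therefore bounded by $Ce^{-\delta|\tau|/2-|r|/4}$. A unit variation of $z$ moves the point by at most $C(1+|\tau|+|r|)$. Hence all the integrals with $b\ne a$ are $O(1)$ in $\|\cdot\|$.

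The integrals $\int\hat p_bG\,dr$ and $\int\hat p_bG_x\,dr$ differ from their values at $\ep=0$ by $O(\ep)$ in $\|\cdot\|$. To see this, replace $\ep$ by $s$ and integrate the $s$-derivative, which involves only $q,v,p,\dot p$. Their $\tau$-derivatives are $O(1)$ in $\|\cdot\|$. The remaining integrals carry a factor $\ep^2$, and their $\tau$-derivatives are $O(1/\ep)$. The contribution of all these terms to $\F_\ep-\F_0$ is thus $O(\ep)$ in $\Y$.

\emph{Step 2: the terms with $b=a$.}
Drop the index. We have $q-\hat q=-\ep r\bar v$, where $\bar v=\int_0^1v(\tau+s\ep r)\,ds$. With $S=(1+\ep^2\bar v^2)^{1/2}$,
\begin{equation}\label{selfkernel}
G(q-\hat q,r)=\frac{K_0(|r|S)}{\pi},\qquad
G_x(q-\hat q,r)=\frac{\ep}{r}\,\frac{\bar v\,|r|K_1(|r|S)}{\pi S}.
\end{equation}
Put $V(h)=\big(v(\tau),\,v(\tau+h),\,\int_0^1v(\tau+sh)\,ds,\,p(\tau+h)\big)$. The three integrals in (\ref{Phi}) and (\ref{Psi}) take the forms
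\begin{gather*}
p+\frac1\pi\int K_0(|r|)(\hat p-p)\,dr+\ep^2\int k_1\big(r,V(\ep r)\big)\,dr,\\
\int k_2\big(r,V(\ep r)\big)\,dr,\qquad\qquad
\ep\ {\rm p.v.}\!\int k_3\big(r,V(\ep r)\big)\frac{dr}{r}.
\end{gather*}
The $k_j$ are even in $r$ and smooth in $(\ep,V)$. They and their derivatives in these variables are bounded by $C(1+|\log|r||)e^{-|r|/2}$. Also $V(h)$ is $O(1)$ in the supremum norm, while $\partial_\tau V(h)$ and $\partial_hV(h)$ are $O(e^{\eta|h|}/\ep)$ in $\|\cdot\|$.

The integral $\int K_0(\hat p-p)\,dr$ is $O(\ep)$ in $\|\cdot\|$, and its $\tau$-derivative is $O(1)$ in $\|\cdot\|$. The integrals of $k_1$ and $k_2$ are $O(1)$ in the supremum norm, and their $\tau$-derivatives are $O(1/\ep)$ in $\|\cdot\|$. Both of them appear in $\F_\ep$ multiplied by $\ep^2$. Pairing $r$ with $-r$ turns the third expression into
\begin{equation}\label{sym}
\frac{\ep^2}{2}\int\!\!\int_{-1}^1\partial_h\big[k_3(r,V(h))\big]_{h=s\ep r}\,ds\,dr ,
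\end{equation}
which is $O(\ep)$ in $\|\cdot\|$. So these terms also contribute $O(\ep)$ in $\Y$.

\emph{Step 3: the residual.}
At the smooth point $z^0$ we apply Taylor's theorem in $\ep$ under the integral signs, using (\ref{sym}) for the principal value. Each $\ep$-derivative costs at most a power of $r$. Every term that must be measured in $\|\cdot\|$ contains either the decaying factor of Step 1 or a derivative of $(v^0,p^0)$. The remainder after order $\ep^2$ is therefore $O(\ep^3)$ in $\Y$. The terms of order $\ep$ vanish because they are odd in $r$.

By (\ref{moments}), a term with $b\ne a$ contributes the following to the coefficients of $\ep^2$ in $-\Phi_a$ and $\Psi_a$, respectively:
\begin{gather*}
v_av_bp_b\,g+\tfrac12\partial_s^2\big[p_b(s)\Gamma(q_a-q_b(s))\big]_{s=\tau},\\
-\frac{d}{d\tau}\big(p_av_bp_b\,g\big)+p_av_av_bp_b\,g'+\tfrac12p_a\,\partial_s^2\big[p_b(s)\Gamma'(q_a-q_b(s))\big]_{s=\tau}.
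\end{gather*}
Here $g$ and $g'$ are evaluated at $q_a-q_b$. These are the variational derivatives, with respect to $p_a$ and $q_a$, of the part of (\ref{K}) that couples $a$ and $b$.

For $b=a$, use (\ref{selfkernel}) and $\int K_0(|r|)\,dr=\int r^2K_0(|r|)\,dr=\int|r|K_1(|r|)\,dr=\pi$. The two contributions are
\[
\tfrac12(pv^2+\ddot p),\qquad
-\frac{d}{d\tau}(p^2v)+p\big(\dot pv+\tfrac12p\dot v\big)=-\frac12\frac{d}{d\tau}(p^2v).
\]
These are the variational derivatives of the diagonal part $\frac14(p^2v^2-\dot p^2)$ of (\ref{K}).
\end{proof}

\paragraph{The linearized peakon system.}

\begin{lemma}\label{lin-lem}
The operator $\A=D\F_0(z^0)$ is an isomorphism from $\X_0$ onto $\Y$, and its inverse is bounded uniformly in $\ep$.
\end{lemma}

\begin{proof}
For $\zeta=(\xi,\chi)$, the equation $\A\zeta=(f,h)$ is
\[
\dot\zeta=(J+B(\tau))\zeta+(f,h),\qquad J(\xi,\chi)=(\chi,0),\qquad |B|+|\dot B|\le Ce^{-2\delta|\tau|}.
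\]
Let $\|(f,h)\|_\Y\le1$, and put $\tilde\zeta=\zeta+(0,f(-\infty))$. Then $\tilde\zeta$ solves the same equation with a forcing term $\varrho=O(e^{\eta\tau})$ for $\tau\le0$. If $\zeta\in\X_0$, the first component of the equation shows that $\tilde\zeta=O(e^{\eta\tau})$ there. Hence
\[
\tilde\zeta(\tau)=\int_{-\infty}^\tau\big(1+(\tau-s)J\big)\big(B\tilde\zeta+\varrho\big)(s)\,ds .
\]
For large $T$, this equation has a unique solution of size $O(e^{\eta\tau})$ on $(-\infty,-T]$, by contraction. The solution extends uniquely to $\R$.

For $\tau\ge0$, the function $e^{-\tau J}\zeta$ solves a linear system with integrable coefficient matrix and bounded forcing. Gronwall's inequality gives $|\zeta|\le C(1+\tau)^2$, so $\|B\zeta\|\le C$. The equation now bounds $\|\dot\chi\|$, $\sup|\chi|$ and $|\dot\xi|_*$. Differentiating its first component gives $\|\ddot\xi\|\le C+\|\dot f\|$. Thus $\zeta\in\X_0$ and $\|\zeta\|_\X\le C$.
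\end{proof}

\begin{proof}[Proof of Theorem \ref{exist-thm}]
For $\zeta\in\X_0$, the equation $\F_\ep(z^0+\zeta)=0$ is equivalent to
\[
\zeta=-\A^{-1}\big(\F_\ep(z^0+\zeta)-\A\zeta\big).
\]
By Lemmas \ref{pert-lem} and \ref{lin-lem}, the right side is $O(\ep^2)$ at $\zeta=0$ and has Lipschitz constant $C(\rho+\ep)$ on the ball of radius $\rho\le\delta/2$. Fix $\rho$ small and then take $\ep$ small. The right side is a contraction of this ball, and its unique fixed point is $O(\ep^2)$. Substituting this bound back into the equation gives
\begin{equation}\label{zeta2}
\zeta=\ep^2\zeta_2+O(\ep^3)\quad\hbox{in }\X,\qquad \zeta_2=-\A^{-1}\mathcal E .
\end{equation}
The stated estimates follow, and all constants used are uniform on compact sets of data. By Section \ref{ansatz-sec}, we have obtained a weak solution of EPDiff.

It remains to identify its limits. As $\tau\to\pm\infty$, each $q_a$ approaches a straight line of some slope $c>0$, each $p_a$ approaches a constant $p$, and $\ddot q_a,\dot p_a\to0$. The slopes of different curves are distinct. In the limit, $\Phi_a=0$ becomes $c=p\,(1+\ep^2c^2)^{1/2}$. Thus $p=\sin\theta/\ep$, and the potential of the limiting line is the front (\ref{planar}).

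Translate the strip $T<\tau<T+1$ back along this line. The potential of the $a$-th curve and its gradient converge pointwise, off the line, to those of the planar front. They are dominated by $Ce^{-|x|/C}$. Hence they converge in $L^1\cap L^2$, and the solution is a steady collision.
\end{proof}

\section{The scattering map}\label{scat-sec}

\begin{proof}[Proof of Theorem \ref{scat-thm}]
By (\ref{residual}) and (\ref{zeta2}), $\zeta_2=(\xi,\chi)$ solves the linearized peakon equations with forcing $(\delta\K/\delta p,\,-\delta\K/\delta q)$. Let $\partial$ denote differentiation with respect to one of the scattering data. Then $(\partial q^0,\partial p^0)$ solves the unforced linearized equations. Since these are Hamiltonian,
\[
\frac{d}{d\tau}\big(\chi\cdot\partial q^0-\xi\cdot\partial p^0\big)
=-\frac{\delta\K}{\delta q}\cdot\partial q^0-\frac{\delta\K}{\delta p}\cdot\partial p^0 .
\]
Equivalently,
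\begin{equation}\label{pairing}
\frac{d}{d\tau}\Big[(\chi-\K_{\dot q})\cdot\partial q^0-(\xi+\K_{\dot p})\cdot\partial p^0\Big]
=-\partial\K=-\partial\kappa-\sum_ac_a^3\,\partial c_a .
\end{equation}
Consider the front of speed $c_a$ as $\tau\to\pm\infty$. Up to exponentially small terms, its component of $\xi$ is $\gamma_a^\pm\tau+\omega_a^\pm$, with $\gamma_a^-=\omega_a^-=0$. Also $\K_{\dot p}\to0$, while $\K_{\dot q}$ and $\delta\K/\delta p$ both tend to $c_a^3/2$. Hence $\chi\to\gamma_a^\pm-c_a^3/2$. The bracket in (\ref{pairing}) is therefore
\[
\sum_a\Big((\gamma_a^\pm-c_a^3)\,\partial x_a^\pm-\omega_a^\pm\,\partial c_a-\tau c_a^3\,\partial c_a\Big)+o(1).
\]
Integrate (\ref{pairing}) over $[-T,T]$ and let $T\to\infty$. The terms linear in $T$ cancel, leaving
\[
\sum_a\big(\gamma_a^+\,\partial x_a^+-\omega_a^+\,\partial c_a\big)=-\partial W+\sum_ac_a^3\,\partial\Lambda_a .
\]
Taking $\partial=\partial/\partial x_a^+$ and then $\partial=\partial/\partial c_a$ gives (\ref{scat}).

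Now let $N=2$. For small $\ep$ all four angles are less than $\theta_*$, so $\tilde c=c$ by Theorem \ref{law-thm}. Put $\Pi=p_1p_2$. Along the two-peakon solution $p_1+p_2=c_1+c_2$, and $p_2$ increases from $c_1$ to $c_2$ according to
\[
\dot p_2=\Pi e^{q_1-q_2}=\Pi-c_1c_2=(c_2-p_2)(p_2-c_1).
\]
We have $\alpha_1=p_1^2$, $\beta_1=p_1^2+2\dot p_2$, $\alpha_2=p_2^2+2\dot p_2$ and $\beta_2=p_2^2$. Then (\ref{Kexp}) gives
\[
\kappa=\frac{\dot p_2}{2}\Big(\Pi\log\frac{\Pi}{\Pi-c_1c_2}-c_1c_2-\frac{c_1c_2(c_1^2+c_2^2)}{\Pi}\Big).
\]
Integration with respect to $p_2$, with $\Pi=p_2(c_1+c_2-p_2)$, yields
\begin{equation}\label{W2}
\begin{split}
W={}&\frac{c_2^2(c_2+3c_1)}{6}\log\frac{c_2}{c_2-c_1}-\frac{c_1^2(c_1+3c_2)}{6}\log\frac{c_1}{c_2-c_1}\\
&-\frac{c_1c_2(c_2-c_1)}{6}-\frac{c_1c_2(c_1^2+c_2^2)}{c_1+c_2}\log\frac{c_2}{c_1}.
\end{split}
\end{equation}
\end{proof}

\paragraph{Oblique overtaking of two given fronts.}

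\begin{corollary}
Let $0<A_1<A_2$. Any two planar peakon fronts with these amplitudes, whose normals make a sufficiently small positive angle $\varphi$, are the incoming fronts of an exact elastic collision. The two crests do not touch. Their least separation in $x$ is
\[
2\log\frac{A_2+A_1}{A_2-A_1}+O(\varphi^2).
\]
\end{corollary}

\begin{proof}
Choose $\ep$ so that $\arcsin\ep A_2-\arcsin\ep A_1=\varphi$. After a rigid motion of the plane, the fronts have the form (\ref{planar}) with $x_0=0$ and $c_a=A_a+O(\ep^2)$. Theorems \ref{exist-thm} and \ref{scat-thm} apply, since their constants are locally uniform. For the two-peakon solution $e^{q_1-q_2}=1-c_1c_2/\Pi$, and the maximum of $\Pi$ is $(c_1+c_2)^2/4$. This gives the least separation.
\end{proof}

The fronts thus exchange their momentum across a gap. When $A_2\gg A_1$, this gap is much narrower than a peakon.

\section{Inelasticity for three or more fronts}\label{inel-sec}

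\begin{proof}[Proof of Theorem \ref{inel-thm}]
The second assertion follows from (\ref{scat}). For the first, recall that $W$ is analytic on a connected set. It is therefore enough to show that $W$ depends on the phases $\phi$ when $c=(1,2,\dots,N)$.

\emph{Step 1: the form of $W$ for three fronts.}
Take $R=(e^\tau,e^{2\tau+d},e^{3\tau})$ with $d$ large, and put $w=e^{-d}$. We show that
\begin{equation}\label{logs}
W=W_0(w)+d\,W_1(w)+d^2\,W_2(w),
\end{equation}
where the $W_j$ are analytic at $w=0$. Fix $L$ so large that, for every ordering, the Taylor series of $\kappa_0,M_1,M_2$ converge absolutely for $|X_1|,|X_2|\le e^{-L}$. Split the $\tau$-axis into three kinds of interval.

For $|\tau|=d+\sigma$ with $\sigma\ge-L$, use the ordering $(1,2,3)$ when $\tau>0$ and $(3,2,1)$ when $\tau<0$. Then $X=(w^2e^{-\sigma},e^{-\sigma})$. By (\ref{kappa}), the integral over $\sigma$ is analytic in $w$ and affine in $d$.

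For $|\tau|\le d-L$, use the ordering $(1,3,2)$ when $\tau>0$ and $(3,1,2)$ when $\tau<0$. Then
\[
X=(e^{-2|\tau|},\,we^{|\tau|}),\qquad -\log X_1=2|\tau|,\qquad-\log X_2=d-|\tau| .
\]
The integral over $|\tau|\le L$ is again analytic in $w$ and affine in $d$.

On the two intervals $L\le|\tau|\le d-L$, integrate the Taylor series term by term. The monomial $X_1^mX_2^n$ equals $w^ne^{(n-2m)|\tau|}$. If $n\ne2m$, its integral against $1$, $\log X_1$ or $\log X_2$ is a combination of the endpoint values
\[
w^ne^{(n-2m)L}\qquad\hbox{and}\qquad w^{2m}e^{-(n-2m)L}.
\]
The coefficients are affine in $d$ and bounded uniformly in $m$ and $n$. The resulting series converge absolutely for $|w|\le e^{-2L}$.

The monomials with $n=2m$ are independent of $\tau$. Write $[M_k]$ for their sum in $M_k$. The integrals of $-\log X_1$ and $-\log X_2$ over either interval are $d^2-2Ld$ and $\frac12d^2-Ld$. This proves (\ref{logs}), with
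\begin{equation}\label{W2coef}
W_2=\sum_{\hbox{\scriptsize two intervals}}\Big(\tfrac12[M_1]+\tfrac14[M_2]\Big).
\end{equation}

\emph{Step 2: the resonant terms.}
By (\ref{Kexp}), $M_k=-\dot P_k\dot Q_k$, where $P_k=\sum_{a\le k}p_ae^{q_a}$ and $Q_k=\sum_{b>k}p_be^{-q_b}$. The peakon equations give
\[
\dot P_1=p_1P_1,\quad P_1Q_1=-\dot p_1,\qquad \dot Q_2=-p_3Q_2,\quad P_2Q_2=\dot p_3 .
\]
Hence
\[
M_1=p_1(\ddot p_1-p_1\dot p_1),\qquad
M_2=p_3(\ddot p_3+p_3\dot p_3)=\frac{d}{d\tau}\Big(p_3\dot p_3+\tfrac13p_3^3\Big)-\dot p_3^2 .
\]
By (\ref{bss}), $p_1=c_1c_2c_3D_2^{(2)}/D_2^{(1)}$ is a quotient of two linear forms in the $1/R_k$. So $p_1$ and $M_1$ are power series in $X_1$ and $X_1X_2$, and contain only monomials with $m\ge n$. Since $M_1$ has no constant term, $[M_1]=0$.

Also by (\ref{bss}),
\[
p_3=\frac{2+s_1+3s_3}{1+s_1+s_3},\qquad s_1=2we^{-\tau},\quad s_3=\tfrac23we^\tau ,
\]
so $\dot p_3=s_1+s_3+O(w^2)$. A $\tau$-derivative has no $\tau$-independent monomials. On both intervals, therefore,
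\[
[M_2]=-[\dot p_3^2]=-2s_1s_3+O(w^4)=-\tfrac83w^2+O(w^4).
\]
By (\ref{W2coef}),
\[
W_2(w)=-\tfrac43w^2+O(w^4).
\]
The functions $1$, $\log w$ and $\log^2w$ are linearly independent over the functions analytic at $w=0$. So $W$ is not constant in $d=\phi_2$.

\emph{Step 3: induction on $N$.}
Let $N\ge4$, and write $W^{(N)}$ for the potential with speeds $(1,\dots,N)$. Fix $\phi_1,\dots,\phi_{N-1}$ and let $\phi_N\to-\infty$. For $k<N$, we have $R_N=R_k$ at $\tau_k=(\phi_k-\phi_N)/(N-k)$. These times tend to $+\infty$ and separate from one another. By (\ref{kappabound}), the integral of $|\kappa|$ outside the windows $|\tau|\le L$ and $|\tau-\tau_k|\le L$ tends to zero as $L\to\infty$, uniformly in $\phi_N$.

In the window $|\tau|\le L$, (\ref{bss}) shows that $q_1\to-\infty$ and $p_1\to c_N$. The other peakons converge to the $(N-1)$-peakon solution with phases $\phi_1,\dots,\phi_{N-1}$. By (\ref{Kexp}), $\kappa$ converges uniformly to the corresponding function for that solution.

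In the window about $\tau_k$, use the ordering $(1,\dots,k,N,k+1,\dots,N-1)$. Then $X_k=e^{-(N-k)(\tau-\tau_k)}$, and all the other $X_j$ tend to zero. By Lemma \ref{kappa-lem}, $\kappa$ converges uniformly to a function of $\tau-\tau_k$ that does not depend on the phases.

It follows that $W^{(N)}\to W^{(N-1)}+{\rm const}$, where the constant is independent of the phases. Since $W^{(N-1)}$ depends on the phases, so does $W^{(N)}$.
\end{proof}

The exceptional set $Z$ is not empty. The reflection $(x,\tau)\mapsto(-x,-\tau)$ preserves $\K$ and replaces $x^+$ by $\Lambda-x^+$. Hence $(c,\Lambda/2)\in Z$ for every $c$.

\paragraph{Loss of the higher integrals.}
In one dimension, $\sum_a\psi(c_a)$ is preserved by peakon collisions for every function $\psi$. Additional invariants of this additive kind are a standard test of integrability \cite{ZS}. In two dimensions only the number of fronts and the two quantities in (\ref{law}) remain.

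\begin{corollary}
Let $\psi$ be real analytic near $\theta=0$. Suppose that $\sum_{\rm in}\psi(\theta)=\sum_{\rm out}\psi(\theta)$ for all three-front collisions of Theorem \ref{exist-thm} with sufficiently small angles. Then $\psi$ is a linear combination of $1$, $F_1$ and $F_2$.
\end{corollary}

\begin{proof}
We have $F_1=2\theta+O(\theta^3)$ and $F_2=\theta^2+O(\theta^4)$. If the claim fails, then after subtracting such a combination we may assume that $\psi=\psi_k\theta^k+\cdots$ with $k\ge3$ and $\psi_k\ne0$. Choose data outside $Z$, and put $\gamma=-\partial W/\partial x^+\ne0$. Since $\theta=\arctan\ep c$, (\ref{scat}) gives
\[
\sum_{\rm out}\psi-\sum_{\rm in}\psi=k\psi_k\,\ep^{k+2}\sum_ac_a^{k-1}\gamma_a+O(\ep^{k+3}).
\]
Thus $\sum_ac_a^{k-1}\gamma_a=0$. The same argument applied to $F_1$ and $F_2$ gives $\sum_a\gamma_a=\sum_ac_a\gamma_a=0$. By Descartes' rule of signs, the matrix with rows $(1,c_a,c_a^{k-1})$ is invertible for three distinct positive $c_a$. Hence $\gamma=0$, a contradiction.
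\end{proof}

\section{Three open problems}\label{open-sec}

(1.) The collision law holds at all angles, but existence has been proved only for small ones. It is not known how far the two-front solutions continue towards $\theta_*$, or whether their crests eventually touch. Our results therefore neither confirm nor exclude reconnection in the large-angle collisions of finite segments computed in \cite{HS}.

\medskip\noindent
(2.) Two crossing fronts always move with a common velocity, but for three or more fronts in the plane this is a restriction on the incoming data. In a general arrangement of three fronts, the three pairwise collisions move relative to one another and meet for only a limited time. That unsteady problem is not treated here.

\medskip\noindent
(3.) No claim has been made about the stability of the steady collisions. Their behaviour under localized time-dependent perturbations remains to be determined.

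\end{document}
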